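\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\H{\mathbb{H}}
\def\Z{\mathbb{Z}}
\def\Isom{\mathsf{Isom}}
\def\Sim{\mathsf{Sim}}
\def\Aut{\mathsf{Aut}}
\def\End{\mathsf{End}}
\def\GL{\mathsf{GL}}
\def\SL{\mathsf{SL}}
\def\SO{\mathsf{SO}}
\def\Ad{\mathrm{Ad}}
\def\ad{\mathrm{ad}}
\def\tr{\mathrm{tr}}
\newcommand{\mf}{\mathfrak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title[GIB manifolds with a homogeneous factor]{Generalized Inoue--Bombieri manifolds with a homogeneous factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
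Let $N$ be a homogeneous Riemannian manifold and let $\Gamma\subset\Sim(\R^q)\times\Isom(N)$ act properly discontinuously and cocompactly on $\R^q\times N$. Flamencourt and Zeghib proved that for symmetric $N$, the group $\Gamma$ is virtually a lattice in a connected group acting properly and transitively, and they conjectured the same for every $N$. We disprove this conjecture for every $q$, and we prove the statement which replaces it: $\Gamma$ is virtually a lattice in a canonical, possibly disconnected, maximal group acting properly. We classify these groups, and we determine exactly which $\Gamma$ satisfy the conjecture. We also find all pairs $(q,N)$, with $N$ a simply connected symmetric space, such that $\R^q\times N$ covers a generalized Inoue--Bombieri manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{GIB manifolds}
Let $q\ge1$, let $\Sim(\R^q)$ be the group of similarities of $\R^q$, and let $\rho(s)$ be the ratio of a similarity $s$. A \emph{generalized Inoue--Bombieri (GIB) manifold} is a compact quotient $\Gamma\backslash(\R^q\times N)$, where $N$ is a Riemannian manifold and $\Gamma$ is a discrete subgroup of $\Sim(\R^q)\times\Isom(N)$ which acts freely and properly, and on which $\rho$ is non-trivial. The model is the Inoue--Bombieri surface of type $S^0$, for which $q=2$ and $N=\H^2$.

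These manifolds were introduced by Flamencourt and Zeghib \cite{FZ1}, who identified them with the locally conformally product manifolds. For $N$ a simply connected symmetric space, they established the following form of \emph{Bieberbach rigidity}:
\begin{itemize}
\item[(B)] \emph{a finite-index subgroup of $\Gamma$ is a lattice in a connected subgroup of $\Sim(\R^q)\times\Isom(N)$ acting properly and transitively on $\R^q\times N$.}
\end{itemize}
They conjectured that (B) holds for every homogeneous $N$. A second problem, raised in \cite{FZ1} and pursued in \cite{FZ2}, is to find the symmetric spaces $N$ which occur. We solve both problems.

From now on $N$ is a connected homogeneous Riemannian manifold, $G:=\Isom(N)^0$, and $K\subset G$ is the stabilizer of a point. Since $G$ has finite index in $\Isom(N)$, it is enough to consider the following groups.

\begin{definition}
A \emph{uniform group} is a discrete subgroup of $\Sim(\R^q)\times G$ acting properly and cocompactly on $\R^q\times N$.
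\end{definition}

We do not require that the action be free, nor that $N$ be simply connected.

\subsection{The hull of a uniform group}
For a Lie group $H$, put $\delta_H(h):=|\det\Ad_h|$, the determinant being taken on the Lie algebra of $H$. A subgroup of $G$ is \emph{parabolic} if it is the preimage of a parabolic subgroup of the adjoint group of the semisimple quotient of $G$. In particular $G$ itself is parabolic. To a parabolic subgroup $Q$ we attach the group
\begin{equation}\label{LQ}
L_Q:=\{(s,g)\in\Sim(\R^q)\times Q,\ \ \rho(s)^q\,\delta_Q(g)=1\}.
\end{equation}
It acts properly and cocompactly on $\R^q\times N$.

\begin{theorem}[Existence of the hull]\label{Hull}
Let $\Gamma$ be a uniform group. There is a unique parabolic subgroup $Q=Q_\Gamma$ of $G$ such that $\Gamma\subset L_Q$. The group $\Gamma$ is a cocompact lattice in $L_Q$, and $L_Q$ contains every closed subgroup of $\Sim(\R^q)\times G$ which contains $\Gamma$ and acts properly. Moreover:
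\begin{enumerate}
\item a finite-index subgroup of $\Gamma$ lies in a connected group acting properly if and only if $Q$ has finitely many connected components;
\item $\Gamma$ satisfies \emph{(B)} if and only if $K$ acts transitively on $G/Q$.
\end{enumerate}
\end{theorem}

We call $L_Q$ the \emph{hull} of $\Gamma$. Very few parabolic subgroups arise in this way, whatever the radical of $G$ may be.

\begin{theorem}[Classification of the hulls]\label{Classification}
Let $\Gamma$ be a uniform group with $Q:=Q_\Gamma\ne G$. Then the Lie algebras of $G$ and $Q$ split into ideals
\[
\mf g=\mf g_0\oplus\mf g_1\oplus\dots\oplus\mf g_r,\qquad \mf q=\mf g_0\oplus\mf q_1\oplus\dots\oplus\mf q_r,\qquad r\ge1,
\]
where, for $i\geq1$, $\mf g_i$ is a simple orthogonal Lie algebra and $\mf q_i$ is the stabilizer of an isotropic line. One of the following holds:
\begin{itemize}
\item[(I)] $\mf g_i=\mf{so}(m_i+1,1)$ for all $i\ge 1$, and $q,m_1,\dots,m_r\in\{d,2d\}$ for some integer $d$;
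\item[(II)] $q=n\ge3$, and each $\mf g_i$ is $\mf{so}(n+2,\C)$ or some $\mf{so}(a,b)$ with $a+b=n+2$;
\item[(III)] $q=2n\ge6$, and each $\mf g_i$ is $\mf{so}(n+2,\C)$ or $\mf{so}(2n+1,1)$.
\end{itemize}
Conversely, every tuple $(q,\mf g_1,\dots,\mf g_r)$ in this list is realized by a GIB manifold for which $N$ is the symmetric space of $\mf g_1\oplus\dots\oplus\mf g_r$.
\end{theorem}

Thus $G/Q$ is always a product of real or complex quadrics. Let us say that a simple Lie algebra is \emph{$q$-admissible} if it is one of
\begin{equation}\label{admissible}
\begin{array}{lll}
\mf{so}(m+1,1), & m\ge1, & \text{with } q\in\{m/2,\,m,\,2m\};\\
\mf{so}(a,b), & a,b\ge2,\ a+b\geq5, & \text{with } q=a+b-2;\\
\mf{so}(n+2,\C), & n\ge3, & \text{with } q\in\{n,\,2n\}.
\end{array}
\end{equation}
These are exactly the algebras $\mf g_i$, $i\geq 1$, allowed by Theorem~\ref{Classification}.

\subsection{Bieberbach rigidity}
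The two theorems give the conjecture in a wide range of cases.

\begin{corollary}\label{Positive}
Every uniform group satisfies \emph{(B)} in each of the following cases:
\begin{enumerate}
\item $\mf g$ has no $q$-admissible simple ideal;
\item $N$ has a transitive amenable closed group of isometries. This includes the symmetric spaces, the solvmanifolds, and the homogeneous spaces of non-positive curvature.
\end{enumerate}
If the word ``transitively'' is removed from \emph{(B)}, then it holds unless $\mf g$ has an ideal isomorphic to $\mf{sl}(2,\R)$ (when $q\le2$) or to $\mf{so}(2,q)$ (when $q\ge3$).
\end{corollary}

Each of the exceptional algebras does produce a counterexample.

\begin{theorem}[Failure of Bieberbach rigidity]\label{Negative}
Let $q\ge1$ and let $N$ be a simply connected Lie group whose Lie algebra is $q$-admissible. For a suitable left-invariant metric on $N$, there is a GIB manifold $\Gamma\backslash(\R^q\times N)$ which does not satisfy \emph{(B)}. If the Lie algebra is $\mf{sl}(2,\R)$ or $\mf{so}(2,q)$, then no finite-index subgroup of $\Gamma$ lies in a connected group acting properly.
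\end{theorem}

The smallest counterexamples have $N=\widetilde{\SL}(2,\R)$. This dimension is optimal, as simply connected homogeneous spaces of dimension at most $2$ are symmetric.

\subsection{Classification in the symmetric case}

\begin{theorem}[Symmetric factors]\label{Symmetric}
Let $N$ be a simply connected symmetric space and let $q\ge1$. A GIB manifold $\Gamma\backslash(\R^q\times N)$ exists if and only if $N$ has a de Rham factor which is, up to scaling, one of
\begin{enumerate}
\item $\H^{m+1}$, with $q\in\{m/2,m,2m\}$;
\item $\SO(a,b)^0/\SO(a)\times\SO(b)$, with $a,b\ge2$ and $q=a+b-2\ge3$;
\item $\SO(n+2,\C)/\SO(n+2)$, with $n\ge3$ and $q\in\{n,2n\}$.
\end{enumerate}
\end{theorem}

For instance, $\SL(m,\R)/\SO(m)$ occurs only for $m=2,4$, and no irreducible exceptional space occurs. When $N$ is irreducible of rank at least $2$, we also describe all the groups $\Gamma$ up to commensurability, in terms of quadratic forms over number fields (Proposition~\ref{Arithmetic}). We do not attempt to list the lattices of $L_Q$ for general $G$, a problem which contains that of lattices in solvable Lie groups.

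\subsection{Earlier work}
The closest work is \cite{FZ1,FZ2}. The group $L_Q$ is modelled on the group built in \cite{FZ1} from a normalizer. For $N$ symmetric of non-compact type, it is shown in \cite{FZ2} that this normalizer is parabolic with abelian unipotent radical, and that the monodromy is arithmetic. That paper also gives constructions by restriction of scalars, examples and obstructions for the spaces associated with $\SO(p,r)$ and $\SL(m,\R)$, and a study of the matrices involved. It leaves the classification open. We claim no novelty for the special cases of Theorem~\ref{Symmetric} obtained there.

Our substitute for the normalizer is Proposition~\ref{Envelope}, on cocompact subgroups of connected Lie groups. Its solvable case is due to Mostow \cite{Mos62}, and its semisimple case is close to the work of Moore \cite{Moo} and Witte \cite{Wit}. The numerical condition in (I) has known special cases: \cite[Proposition 3]{MMP}, the theorem of Dubickas and Smyth on units whose conjugates lie on two circles \cite{DS}, and the theorem of Deaconu and Vuletescu on locally conformally K\"ahler Oeljeklaus--Toma manifolds \cite{DV}. Like the last two results, it is proved by Galois conjugation.

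\subsection{Organization of the paper}
Theorem~\ref{Hull} is proved in Section~\ref{SecHull}, and the direct part of Theorem~\ref{Classification} in Section~\ref{SecClass}. Section~\ref{SecEx} constructs the examples and deduces the remaining statements.

\section{The hull of a uniform group}\label{SecHull}

Let $\mf r$ be the solvable radical of $\mf g$, let $\mathbf S$ be the connected adjoint algebraic $\R$-group with Lie algebra $\mf g/\mf r$, and let $\pi:G\to\mathbf S(\R)^0$ be the natural surjection. Its kernel is solvable. The parabolic subgroups of $G$ are the groups $\pi^{-1}(\mathbf Q(\R))$, where $\mathbf Q$ is an $\R$-parabolic subgroup of $\mathbf S$.

A closed subgroup $H$ of a Lie group $J$ has \emph{finite covolume} if $J/H$ carries a $J$-invariant probability measure. When $J/H$ is compact, this is equivalent to $\delta_J|_H=\delta_H$. We will often use that a continuous homomorphism $J\to\R^*_+$ which is trivial on a cocompact subgroup is trivial.

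\subsection{Cocompact subgroups of connected Lie groups}
The first two lemmas are classical in spirit. The first is a form of the Borel density theorem, see \cite{Dani}.

\begin{lemma}\label{Density}
Let $H$ have finite covolume in $J$ and let $\tau:J\to\GL(W)$ be a finite-dimensional real representation. If all the eigenvalues of $\tau(g)$ are real and positive, then $\tau(g)$ lies in the Zariski closure of $\tau(H)$.
\end{lemma}
\begin{proof}
By Chevalley's theorem, this closure is the stabilizer of a line $\ell$ in a rational representation $W'$ of $\GL(W)$. The map $xH\mapsto x\ell$ gives a $J$-invariant probability measure on $\mathbb P(W')$ whose support contains $\ell$. The eigenvalues of $g$ on $W'$ are positive, so every forward orbit of $g$ in $\mathbb P(W')$ converges, and recurrent points are fixed. By Poincar\'e recurrence, $g$ fixes the support pointwise.
\end{proof}

\begin{lemma}\label{Amenable}
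Let $H$ be closed and cocompact in $J$, and let $R$ be a closed amenable normal subgroup of $J$ such that $HR$ is dense. Then $H$ has finite covolume in $J$.
\end{lemma}
\begin{proof}
Let $\mu$ be an $R$-invariant probability measure on $J/H$. Using a left Haar measure on $H$, lift it to the Radon measure
\[
\tilde\mu(f):=\int_{J/H}\int_Hf(xh)\,dh\,d\mu(xH)
\]
on $J$. Right translation by an element of $H$ multiplies $\tilde\mu$ by a constant. Since $\tilde\mu$ is left $R$-invariant and $R$ is normal, the conditional measures of $\tilde\mu$ on the cosets $Rx=xR$ are images of left Haar measures of $R$ under $y\mapsto xy$. Hence right translation by an element of $R$ also multiplies $\tilde\mu$ by a constant. By density, so does every right translation.

It follows that $\tilde\mu$ is the product of a Haar measure by a character, so left translations also multiply it by constants. The map $\mu\mapsto\tilde\mu$ is injective and equivariant, so each element of $J$ multiplies $\mu$ by a constant. This constant is $1$, because $\mu$ is finite.
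\end{proof}

\begin{proposition}\label{Envelope}
Let $H$ be a closed cocompact subgroup of a connected Lie group $G$. There is a unique parabolic subgroup $Q(H)$ containing $H$ with finite covolume. It contains every closed subgroup of $G$ in which $H$ has finite covolume.
\end{proposition}
\begin{proof}
Choose $\mathbf Q$ minimal among the $\R$-parabolic subgroups containing $\pi(H)$, and let $Q:=\pi^{-1}(\mathbf Q(\R))$. Let $\mathbf S'$ be the adjoint group of the quotient of $\mathbf Q$ by its solvable radical. The natural map $\varpi:Q\to\mathbf S'(\R)$ has open image and solvable kernel. Let $J'$ be the closure of $\varpi(H)$ and let $J:=\varpi^{-1}(J')$. By Lemma~\ref{Amenable}, $H$ has finite covolume in $J$.

Let $\mathbf Z$ be the Zariski closure of $J'$. By minimality of $\mathbf Q$, it lies in no proper $\R$-parabolic subgroup of $\mathbf S'$. By the theorem of Borel and Tits \cite[Proposition 3.1]{BT}, an $\R$-subgroup with non-trivial unipotent radical does lie in such a subgroup. Hence the Lie algebra $\mf z$ of $\mathbf Z(\R)$ is reductive. The Lie algebra $\mf j'$ of $J'$ is normalized by $\mathbf Z(\R)$, so it is an ideal of $\mf z$, and $\mathbf Z(\R)^0$ acts on it with determinant $1$. As $\mathbf Z(\R)$ has finitely many components, $J'$ is unimodular. Since $\varpi(Q)$ is unimodular too, the compact space $Q/J=\varpi(Q)/J'$ has an invariant probability measure. Thus $H$ has finite covolume in $Q$.

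Now suppose that $H$ has finite covolume in a closed subgroup $H'$. By what we just proved, $H'$ has finite covolume in a parabolic subgroup $Q'$, and then so does $H$. Let $\mathcal U$ be the normal subgroup of $\pi(Q')$ generated by its unipotent elements. Lemma~\ref{Density} shows that $\mathcal U\subset\mathbf Q(\R)$, so $\mathcal U$ fixes the base point of $G/Q$. But $\mathcal U$ contains the unipotent radical of a minimal parabolic subgroup, which has a single fixed point in $G/Q$ by the Bruhat decomposition. Therefore $Q'$ fixes the base point, and $H'\subset Q'\subset Q$. This maximality property also gives uniqueness.
\end{proof}

\subsection{Proof of Theorem~\ref{Hull}}
As $K$ is compact, a closed subgroup of $\Sim(\R^q)\times G$ acts properly, or cocompactly, on $\R^q\times N$ if and only if it does so on $\R^q\times G$. In particular, $\Gamma$ is a cocompact lattice in every closed group which contains it and acts properly.

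Let $H$ be a closed subgroup of $G$ and let $\chi:H\to\R^*_+$ be a continuous character. The group
\[
L(H,\chi):=\{(s,h)\in\Sim(\R^q)\times H,\ \rho(s)=\chi(h)\}
\]
is an extension of $H$ by $\Isom(\R^q)$. It acts properly, since a bound on $h$ bounds the linear part of $s$. Its modular character is $(s,h)\mapsto\chi(h)^q\delta_H(h)$. Note that $L_Q=L(Q,\delta_Q^{-1/q})$.

Let $P$ be the projection of $\Gamma$ to $G$. Its closure $\bar P$ is cocompact. The next lemma is in \cite[Section 2]{FZ1} for free actions.

\begin{lemma}
There is a continuous character $\chi$ of $\bar P$ such that $\Gamma\subset L(\bar P,\chi)$.
\end{lemma}
\begin{proof}
It is enough to show that $\rho(s)=1$ for all $(s,g)\in\Gamma$ with $g$ close to $1$. Indeed, $\rho$ then descends to a locally constant character of $P$, which extends to $\bar P$.

Otherwise, take $\gamma_k=(s_k,g_k)\in\Gamma$ with $g_k\to1$ and $\rho(s_k)\ne1$, and let $x_k$ be the fixed point of $s_k$. By cocompactness, there are $\eta_k=(t_k,h_k)\in\Gamma$ such that the sequence $(t_kx_k,h_k)$ is bounded. The element $\eta_k\gamma_k\eta_k^{-1}$ sends $(t_kx_k,1)$ to $(t_kx_k,h_kg_kh_k^{-1})$, and $h_kg_kh_k^{-1}\to1$. By properness these elements form a finite set, so one of them is of the form $(s,1)$ with $\rho(s)\ne1$. It has infinite order and a fixed point, which contradicts properness.
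\end{proof}

The group $L(\bar P,\chi)$ has a lattice, so it is unimodular, that is, $\chi^q\delta_{\bar P}=1$. Let $Q:=Q(\bar P)$. Since $\delta_Q|_{\bar P}=\delta_{\bar P}$, we get $\Gamma\subset L_Q$.

Let $L\supset\Gamma$ be a closed group acting properly, and let $H'$ be the closure of its projection to $G$. The image of the compact space $L/\Gamma$ in $G/\bar P$ is $H'/\bar P$. The image of its invariant measure is $L$-invariant, hence $H'$-invariant. Thus $\bar P$ has finite covolume in $H'$, and $H'\subset Q$ by Proposition~\ref{Envelope}. The character $(s,g)\mapsto\rho(s)^q\delta_Q(g)$ of $L$ is trivial on $\Gamma$, hence trivial, so $L\subset L_Q$. If $L=L_{Q'}$ for a parabolic subgroup $Q'$, then $H'=Q'$, and $Q'=Q$ by the uniqueness in Proposition~\ref{Envelope}.

By uniqueness, finite-index subgroups of $\Gamma$ have the same hull as $\Gamma$. A connected group acting properly is closed. If it contains such a subgroup, it therefore lies in
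\[
L_Q^0=\{(s,g)\in L_Q,\ s\text{ preserves orientation},\ g\in Q^0\}.
\]
As $\Gamma$ is cocompact in $L_Q$, the group $\Gamma\cap L_Q^0$ has finite index in $\Gamma$ if and only if $Q/Q^0$ is finite. This proves (1).

Finally, $L_Q^0$ is transitive on $\R^q\times N$ if and only if $Q^0$ is transitive on $N$. Since $N$ is connected, this is equivalent to $G=QK$. In that case $Q=Q^0(Q\cap K)$ has finitely many components. This proves (2). \qed

\section{Classification of the hulls}\label{SecClass}

In this section $Q=Q_\Gamma\neq G$. We put $L:=L_Q^0$ and replace $\Gamma$ by $\Gamma\cap L$, which is a cocompact lattice in $L$.

Fix a Levi decomposition $\mf g=\mf s\ltimes\mf r$. Let $\mf g_1,\dots,\mf g_r$ be the simple ideals of $\mf s$ which are not contained in $\mf q$, and let $\mf s_0$ be the sum of the others. The parabolic subalgebra $\mf q_i:=\mf q\cap\mf g_i$ is given by a grading element $h_i\in\mf g_i$. Namely $\mf q_i=\mf m_i\oplus\mf u_i$, where $\mf m_i$ is the centralizer of $h_i$ and $\mf u_i$ is the sum of the positive eigenspaces of $\ad\,h_i$. The algebra $\mf u_i$ is generated by the eigenspace of eigenvalue $1$. Put
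\[
\mf u:=\mf u_1\oplus\dots\oplus\mf u_r,\qquad m_i:=\dim\mf u_i,\qquad m_0:=q.
\]
The Lie algebra of $L$ is $\mf l=\R^q\rtimes(\mf{so}(q)\oplus\mf q)$, where $X\in\mf q$ acts on $\R^q$ as the scalar $-\frac1q\tr(\ad\,X|_{\mf q})$. If $\mf n_{\mf g}$ is the nilradical of $\mf g$, then the nilradical of $\mf l$ is
\[
\mf n=\R^q\oplus(\mf u\ltimes\mf n_{\mf g}).
\]

\subsection{A rational structure}
We use the following theorem of Mostow \cite[Lemma 3.9]{Mos71}; see also \cite{Geng}. \emph{If no compact simple factor of a Levi subgroup of a connected Lie group acts trivially on the radical, then every lattice meets the nilradical in a lattice.}

\begin{lemma}\label{Rational}
The Lie algebra $\mf n$ has a $\Q$-form containing a lattice of $\mf n$ preserved by $\Gamma$.
\end{lemma}
\begin{proof}
Write the universal cover of $L$ as $C\times L_1$, where $C$ is compact semisimple and $\mathrm{Lie}(L_1)$ has no compact simple ideal. The group $C$ acts trivially on $\mf n$. The preimage of $\Gamma$ projects to a lattice of $L_1$, which meets the nilradical in a lattice by Mostow's theorem. By Malcev's theory \cite[Chapter II]{Rag}, the logarithms of the elements of this last lattice span a lattice over $\Z$ and a $\Q$-form over $\Q$.
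\end{proof}

\begin{lemma}\label{Ideals}
Each $\mf u_i$ is abelian, and each $\mf g_i$ is an ideal of $\mf g$.
\end{lemma}
\begin{proof}
The ideal $[\mf n,\mf n]$ is rational, so $\Gamma$ acts on it with determinant $\pm1$, and $L$ with determinant $1$. Hence $h:=\sum h_i$ has trace zero on
\[
[\mf n,\mf n]=[\mf u,\mf u]\oplus\big([\mf u,\mf n_{\mf g}]+[\mf n_{\mf g},\mf n_{\mf g}]\big).
\]
Its trace on the $\mf s$-module $[\mf n_{\mf g},\mf n_{\mf g}]$ is zero. Setting $Y:=\mf n_{\mf g}/[\mf n_{\mf g},\mf n_{\mf g}]$, we obtain
\begin{equation}\label{trace}
\tr(h|_{[\mf u,\mf u]})+\tr(h|_{\mf uY})=0.
\end{equation}
The first term is positive unless $[\mf u,\mf u]=0$.

Let $Y'$ be an irreducible $\mf s$-submodule of $Y$. Let $\lambda$ be the least eigenvalue of $h$ on $Y'$, with eigenspace $Y'_\lambda$. Since $\tr(h|_{Y'})=0$, we have $\lambda\le0$, with equality only if $h$ vanishes on $Y'$. By the Poincar\'e--Birkhoff--Witt theorem $Y'=Y'_\lambda\oplus\mf uY'$, so $\tr(h|_{\mf uY'})=-\lambda\dim Y'_\lambda\ge0$.

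Equation~\eqref{trace} therefore forces $[\mf u,\mf u]=0$ and $h|_Y=0$. The ideal of $\mf s$ generated by $h$ is $\bigoplus\mf g_i$, and it acts trivially on $Y$. It thus acts trivially on the successive quotients of the lower central series of $\mf n_{\mf g}$, as well as on $\mf r/\mf n_{\mf g}$. By complete reducibility it centralizes $\mf r$.
\end{proof}

This gives the splitting in Theorem~\ref{Classification}, with $\mf g_0=\mf s_0\ltimes\mf r$.

We recall some standard facts on parabolic subalgebras with abelian nilradical \cite{KN}. The algebra $\mf q_i$ is maximal, $h_i$ acts on $\mf u_i$ as the identity, and $\mf u_i$ is a faithful irreducible $\mf m_i$-module. One has a decomposition into ideals
\[
\mf m_i=\R h_i\oplus\mf b_i\oplus\mf c_i,
\]
where $\mf b_i$ is semisimple without compact factors and $\mf c_i$ is skew-symmetric for some scalar product on $\mf u_i$. The algebra $\mf b_i$ vanishes exactly when $\mf g_i$ has real rank one, and in that case $\mf g_i=\mf{so}(m_i+1,1)$.

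Consider now the $L$-module
\[
V:=\mf n/[\mf n,\mf n]=V_0\oplus V_1\oplus\dots\oplus V_r\oplus Y,\qquad V_0:=\R^q,\quad V_i:=\mf u_i.
\]
It is defined over $\Q$, and the image $\Lambda$ of $\Gamma$ in $\GL(V)$ preserves a lattice of $V_\Q$. Passing to a finite-index subgroup, we assume that the Zariski closure of $\Lambda$ is connected. This closure is defined over $\Q$. Let $\mf h\subset\End(V)$ be its real Lie algebra, and let $\mf h':=[\mf h,\mf h]$.

The algebra $\mf h$ preserves each summand of $V$. It acts on $V_0$ through $\R\oplus\mf{so}(q)$, and on $V_i$ through $\mf m_i$, because these linear Lie algebras are algebraic. Lemma~\ref{Density} provides two families of elements of $\mf h$.
\begin{itemize}
\item For $i\ne j$ in $\{0,\dots,r\}$, let $D_{ij}$ be equal to $1/m_i$ on $V_i$, to $-1/m_j$ on $V_j$, and to $0$ on the other summands. The element $h_i/m_i$ acts as $D_{i0}$, and the $D_{i0}$ span all the $D_{ij}$. So every $D_{ij}$ lies in $\mf h$, where it is central.
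\item The algebra $\mf b_i$ acts trivially on all summands other than $V_i$, and it is generated by nilpotent elements. So $\mf b_i\subset\mf h'$.
\end{itemize}

\subsection{Galois conjugation}
Let $W_i:=V_i\otimes\C$. By a \emph{submodule} we mean a $\Lambda$-invariant, or equivalently $\mf h$-invariant, complex subspace of $V_\C$. Since a submodule is stable under the $D_{ij}$, it is the sum of its intersections with $W_0,\dots,W_r$ and $Y_\C$.

The group $\Aut(\C)$ of field automorphisms acts semilinearly on $V_\C=V_\Q\otimes\C$. It commutes with $\Lambda$ and normalizes $\mf h_\C$ and $\mf h'_\C$. In particular, it permutes the irreducible submodules.

\begin{lemma}\label{Meet}
Let $W$ be a non-zero submodule of $W_i$ and let $T:=\sum_{\sigma\in\Aut(\C)}\sigma W$. Then $\dim(T\cap W_j)/m_j$ does not depend on $j$. Consequently, for all $i,j$ there is $\sigma$ such that $\sigma W_i\cap W_j\ne0$.
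\end{lemma}
\begin{proof}
The space $T$ is defined over $\Q$, so $\Lambda$ acts on it with determinant $\pm1$ and $\mf h$ with trace $0$. Applying this to $D_{ij}$ gives the first claim. For the second, take $W$ irreducible. Each $\sigma W$ lies in a single summand of $V_\C$, and $T\cap W_j\ne0$, so some $\sigma W$ lies in $W_j$.
\end{proof}

\begin{lemma}\label{Scalar}
Let $D:=\sigma D_{ij}\sigma^{-1}$, and let $\bar D$ be its complex conjugate. Then $D$ and $\bar D$ are central in $\mf h_\C$, and $D+\bar D$ is a scalar on each of $V_0,\dots,V_r$.
\end{lemma}
\begin{proof}
The operators $D$ and $\bar D$ are Galois conjugates of $D_{ij}$. They are therefore central in $\mf h_\C$, and diagonalizable with rational eigenvalues. So $D+\bar D$ is a central element of $\mf h$ with real eigenvalues. On $V_k$, $k\ge1$, it acts as an element of $\mf m_k$ commuting with $\mf b_k$, that is, an element of $\R h_k\oplus\mf c_k$. Hence on each of $V_0,\dots,V_r$ it is the sum of a scalar and a skew-symmetric map. As its eigenvalues are real, the skew-symmetric part vanishes.
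\end{proof}

\begin{lemma}\label{Ratio}
If $m_i<m_j$, then $m_j=2m_i$.
\end{lemma}
\begin{proof}
Let $\alpha:=1/m_i$ and $\beta:=1/m_j$. Choose $\sigma$ such that $e:=\dim(\sigma W_i\cap W_j)>0$, and let $D:=\sigma D_{ij}\sigma^{-1}$. Then $e$ is the multiplicity of the eigenvalue $\alpha$ of $D$ on $W_j$.

The joint eigenvalues $(x,y)$ of $(D,\bar D)$ on $W_j$ lie in $\{\alpha,0,-\beta\}^2$, and $x+y$ is the same for all of them by Lemma~\ref{Scalar}. Since $\alpha>\beta>0$, the six numbers
\[
2\alpha,\quad\alpha,\quad\alpha-\beta,\quad0,\quad-\beta,\quad-2\beta
\]
are distinct, so only one unordered pair $\{x,y\}$ occurs. Moreover, complex conjugation exchanges the joint eigenspaces of $(x,y)$ and $(y,x)$. It follows that $e\in\{m_j/2,m_j\}$.

On the other hand, $e=\dim(W_i\cap\sigma^{-1}W_j)$ is the multiplicity of the eigenvalue $-\beta$ of $\sigma^{-1}D_{ij}\sigma$ on $W_i$. The same argument gives $e\in\{m_i/2,m_i\}$. Hence $e=m_i=m_j/2$.
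\end{proof}

If all the $\mf g_i$ have rank one, Lemma~\ref{Ratio} shows that we are in case (I), with $d=\min_j m_j$.

\subsection{Factors of higher rank}
For a complex simple Lie algebra and a parabolic subalgebra with abelian nilradical, the representation of the derived Levi algebra on the nilradical is one of the following \cite{KN}:
\begin{equation}\label{table}
\begin{array}{ll}
\mf{sl}_a\oplus\mf{sl}_b\text{ on }\C^a\otimes\C^b\ \ (\text{in }\mf{sl}_{a+b}),&\qquad\mf{so}_n\text{ on }\C^n\ \ (\text{in }\mf{so}_{n+2}),\\
\mf{sl}_k\text{ on }S^2\C^k\ \ (\text{in }\mf{sp}_{2k}),&\qquad\mf{sl}_k\text{ on }\wedge^2\C^k\ \ (\text{in }\mf{so}_{2k}),\\
\mf{so}_{10}\text{ on }\C^{16}\ \ (\text{in }\mf e_6),&\qquad\mf e_6\text{ on }\C^{27}\ \ (\text{in }\mf e_7).
\end{array}
\end{equation}

\begin{lemma}\label{Orthogonal}
Assume that $\mf g_i$ has real rank at least $2$. Then there is $n\ge3$ such that $\mf g_i$ is $\mf{so}(a,b)$ with $a,b\ge2$ and $a+b=n+2$, or $\mf{so}(n+2,\C)$. The subalgebra $\mf q_i$ is the stabilizer of an isotropic line, and $\mf b_i=[\mf m_i,\mf m_i]$.
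\end{lemma}
\begin{proof}
The algebra $\mf h'$ acts on $V_0$ through $\mf{so}(q)$. Hence $W_0$, and therefore every $\sigma W_0$, carries a non-degenerate symmetric bilinear form invariant under $\mf h'_\C$. Choose $\sigma$ with $X:=\sigma W_0\cap W_i\ne0$, and write $\sigma W_0=X\oplus X'$, where $X'$ lies in the sum of the other summands. The algebra $\mf b_i\subset\mf h'$ kills $X'$. It has no invariant vector in $V_i$, because it is a non-zero ideal of $\mf m_i$ and $V_i$ is faithful and irreducible. Thus $X$ is spanned by $\mf b_iX$, and $X\perp X'$. We conclude that $X$ carries a non-degenerate $\mf b_i$-invariant symmetric form.

Suppose that $\mf b_i\ne[\mf m_i,\mf m_i]$. Then $[\mf m_i,\mf m_i]$ has both a compact and a non-compact simple ideal, so $\mf g_i$ is not complex. By \eqref{table}, $W_i=\C^a\otimes\C^b$ with $a,b\ge2$, where $\mf b_i$ is a real form of $\mf{sl}_a$ and the compact ideal is $\mf{su}(b)$. As a $\mf b_i$-module, $X$ is a self-dual multiple of $\C^a$. Hence $a=2$ and $\mf b_i=\mf{sl}(2,\R)$. But then $\mathrm{Hom}_{\mf b_i}(\R^2,V_i)$ is a real form of the standard representation of $\mf{su}(b)$, which has none. So $\mf b_i=[\mf m_i,\mf m_i]$.

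If $\mf g_i$ is not complex, $W_i$ is an irreducible $\mf b_i$-module. If $\mf g_i$ is complex, $W_i$ is the sum of two conjugate irreducible modules, on which the two factors of $\mf b_i\otimes\C\simeq\mf b_i\oplus\mf b_i$ act separately; they are orthogonal for any invariant form. In both cases, the corresponding representation in \eqref{table} is non-trivial and orthogonal. The only such representations are $\C^n$ for $\mf{so}_n$ with $n\geq3$, and $S^2\C^2$, $\C^2\otimes\C^2$, $\wedge^2\C^4$. The last three give the same graded algebras as the cases $n=3,4,6$.

This settles the complex case. In the other case the invariant form is unique up to scale, so it can be taken real on $V_i$. It is indefinite since $\mf b_i\ne0$, say of signature $(a-1,b-1)$. Then $\mf m_i=\mf{co}(V_i)$, and $\mf g_i=V_i^*\oplus\mf{co}(V_i)\oplus V_i$ is the conformal algebra $\mf{so}(a,b)$ of $V_i$.
\end{proof}

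Call an index $j$ \emph{Euclidean} if $j=0$ or if $\mf g_j$ has rank one. For such an index, $\mf h'$ acts on $V_j$ by skew-symmetric maps.

\begin{lemma}\label{Dimensions}
Assume that $\mf g_1$ has rank at least $2$, and let $W$ be an irreducible submodule of $W_1$. Then every $W_j$ is a direct sum of Galois conjugates of $W$, and we are in case \emph{(II)} or \emph{(III)}, with $n=\dim W$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Orthogonal}, $W_1$ is $W$ or $W\oplus\bar W$, and $n:=\dim W\geq3$. The algebra $\mf h'$ acts on $V_1$ through $\mf b_1$. So, as an $\mf h'$-module, $W$ is irreducible and self-dual. It has multiplicity one in a composition series of $V_\C$, because $\mf b_1$ is trivial on the other summands, and $\bar W\not\simeq W$ in the complex case. These three properties pass to every $\sigma W$.

By Lemma~\ref{Meet} applied to $W_1$, the conjugates of $W$ span every $W_j$. This proves the first claim. It also shows that $n$ divides every $m_j$, and that all the factors of higher rank have the same $n$.

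Let $j$ be Euclidean and let $W'\subset W_j$ be a conjugate of $W$. As an $\mf h'$-module $W'$ is unitary, so $\overline{W'}\simeq W'^*\simeq W'$. Multiplicity one gives $\overline{W'}=W'$. An operator $D=\sigma D_{ik}\sigma^{-1}$ acts on $W'$ as a rational scalar, by Schur's lemma. Hence $D=\bar D$ on $W'$, and so on $W_j$. By Lemma~\ref{Scalar}, $D$ is a scalar on $W_j$.

Now let $i$ be any index, take $k\ne i$, and choose $\sigma$ with $\sigma W_i\cap W_j\ne0$. Since $\sigma W_i$ is an eigenspace of $D$, we get $W_j\subset\sigma W_i$, so $m_j\le m_i$. Therefore $m_j=q$ for every Euclidean $j$, and $q\le m_i$ for every $i$. For a factor of higher rank, $m_i=n$ in the real case and $m_i=2n$ in the complex case. As $n$ divides $q$, either $q=n$, which is case (II), or $q=2n$ and all the factors of higher rank are complex, which is case (III).
\end{proof}

The direct part of Theorem~\ref{Classification} is proved.

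\section{Examples and applications}\label{SecEx}

\subsection{Construction of the examples}\label{Construction}
The construction follows the pattern of Oeljeklaus and Toma \cite{OT} and of \cite{FZ2}. Fix a tuple $(q,\mf g_1,\dots,\mf g_r)$ from Theorem~\ref{Classification}. Let $G_i$ be the adjoint group of $\mf g_i$ and let $Q_i$ be the stabilizer of an isotropic line. Then $Q_i^0=V_i\rtimes M_i$, where $V_i$ is a real or complex quadratic space and $M_i$ is the identity component of its group of linear similarities.

In each case we choose a number field $F$, an integer $n$, a decomposition $F^n\otimes_\Q\R=V_0\oplus\dots\oplus V_r$, and a group $\Lambda_0$ preserving the lattice $\mathcal O_F^n$. Here $\mathcal O_F$ is the ring of integers of $F$. Recall that there are number fields with any prescribed numbers of real and complex places.

\begin{example}[Type I]\label{TypeI}\normalfont
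Put $m_0:=q$ and $n:=d$. Let $F$ have $r+1$ infinite places $v_0,\dots,v_r$, with $v_j$ real if $m_j=d$ and complex if $m_j=2d$. Let $V_j:=F_{v_j}^n$, with its standard Euclidean norm, and let $\Lambda_0:=\mathcal O_F^\times$ act by scalars.
\end{example}

\begin{example}[Type II]\label{TypeII}\normalfont
Let $F$ have $r+1$ infinite places $v_0,\dots,v_r$, with $v_j$ complex exactly when $j\geq1$ and $\mf g_j$ is complex. Let $f$ be a non-degenerate quadratic form on $F^n$ which is definite at $v_0$, and which has signature $(a-1,b-1)$, up to order, at $v_i$ when $\mf g_i=\mf{so}(a,b)$. Such forms exist by weak approximation. Let $V_j:=F_{v_j}^n$ and $\Lambda_0:=\mathcal O_F^\times\cdot\SO(f,\mathcal O_F)$.
\end{example}

\begin{example}[Type III]\label{TypeIII}\normalfont
We may assume that some $\mf g_i$ is complex, as otherwise the tuple is of type I. Let $F_0$ be a totally real field with places $w_0,\dots,w_r$. Let $F:=F_0(\sqrt\theta)$, where $\theta$ is negative exactly at the places $w_i$, $i\geq1$, for which $\mf g_i$ is complex. Let $f$ be a quadratic form on $F^n$ which is definite at all real places. Let $V_j:=F^n\otimes_{F_0,w_j}\R$. This is either a complex quadratic space $\C^n$, or the orthogonal sum of two Euclidean spaces $\R^n$. Let $\Lambda_0:=\mathcal O_{F_0}^\times\cdot\SO(f,\mathcal O_F)$.
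\end{example}

In all three cases $V_0$ is a Euclidean space of dimension $q$, and $\Lambda_0$ acts on each $V_j$ by similarities. By Dirichlet's theorem, the absolute values on $V_1,\dots,V_r$ map the group of units used onto a lattice of $(\R^*_+)^r$, with finite kernel. In types II and III, the form $f$ is definite at some place, hence anisotropic. So $\SO(f,\mathcal O_F)$ is a cocompact lattice in the product of the groups $\SO(f,F_v)$ over the infinite places \cite{BHC}. It follows that a torsion-free finite-index subgroup $\Lambda$ of $\Lambda_0$ acts properly and cocompactly on $M_1\times\dots\times M_r$. Let
\begin{equation}\label{Gamma}
\Gamma:=\mathcal O_F^n\rtimes\Lambda\ \subset\ \Sim(V_0)\times Q_1^0\times\dots\times Q_r^0.
\end{equation}
This group acts properly and cocompactly on
\[
V_0\times\prod Q_i^0=(F^n\otimes_\Q\R)\times\prod M_i,
\]
since $\mathcal O_F^n$ is a lattice in the first factor. As $\prod Q_i^0$ is closed and cocompact in $G:=\prod G_i$, the group $\Gamma$ acts properly and cocompactly on $\R^q\times G$, and on $\R^q\times N$, where $N$ is the symmetric space of $G$. These actions are free because $\Gamma$ is torsion-free.

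The elements of $\Lambda$ have determinant $\pm1$ on $F^n\otimes_\Q\R$. This says that $\Gamma\subset L_Q$ for $Q:=\prod Q_i$, so $Q_\Gamma=Q$. The character $\delta_Q$ is non-trivial, so $\rho$ is non-trivial on $L_Q$, and hence on the cocompact subgroup $\Gamma$. Thus $\Gamma\backslash(\R^q\times N)$ is a GIB manifold. This completes the proof of Theorem~\ref{Classification}. \qed

\subsection{Symmetric spaces}

\begin{proof}[Proof of Theorem~\ref{Symmetric}]
The group $G$ is the product of a Euclidean motion group, a compact group and a semisimple group, so it is unimodular. Let $\Gamma$ define a GIB manifold. After passing to a finite-index subgroup, $\Gamma$ is uniform, and $\rho$ is still non-trivial on it. By \eqref{LQ}, $Q_\Gamma\ne G$. Theorem~\ref{Classification} gives a $q$-admissible ideal of $\mf g$, that is, a de Rham factor in the list.

Conversely, let $N=N_1\times N'$ with $N_1$ in the list. Section~\ref{Construction}, with $r=1$, gives a GIB manifold covered by $\R^q\times N_1$. By Borel's theorem \cite{Bor63}, $N'$ has a compact Riemannian quotient manifold. The product of the two is the required GIB manifold.
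\end{proof}

In higher rank, there are no examples other than those above.

\begin{proposition}\label{Arithmetic}
Let $N$ be symmetric of non-compact type, and let $\Gamma$ be a uniform group with $Q_\Gamma\neq G$. Assume that $\mf g_0=0$ and that $\mf g_1$ has rank at least $2$. This holds for every GIB manifold with $N$ irreducible of rank at least $2$. Then $\Gamma$ is conjugate to a group commensurable with a group \eqref{Gamma} of type II or III.
\end{proposition}
\begin{proof}
We use the notation of Section~\ref{SecClass}, and we pass freely to finite-index subgroups. Here $Y=0$ and $L=V\rtimes M$, where $M$ is the group of elements of determinant $1$ in $\R^*_+\SO(q)\times\prod M_i$. The algebra $\mf l$ has no compact simple ideal. By Mostow's theorem $V_\Z:=\Gamma\cap V$ is a lattice in $V$, so $\Lambda=\Gamma/V_\Z$ is a cocompact lattice in $M$.

By Lemma~\ref{Dimensions} and its proof, $V_\C$ is the direct sum of the conjugates of $W$. These are pairwise non-isomorphic, and $\Aut(\C)$ permutes them transitively. Therefore $F:=\End_\Lambda(V_\Q)$ is a number field, $V_\Q\simeq F^n$, and the conjugates of $W$ correspond to the embeddings of $F$. Each conjugate carries an $\mf h'$-invariant non-degenerate quadratic form, unique up to scale. Hence $F^n$ carries such a form $f$, unique up to $F^\times$, and $\Lambda$ acts by similitudes of $f$. Isogenies preserve arithmetic subgroups up to commensurability \cite[\S8]{Bor69}, so we may assume that $\Lambda\subset\mathcal O_F^\times\cdot\SO(f,\mathcal O_F)$.

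For a non-Euclidean index $i$, the space $V_i$ corresponds to a single place, at which $f$ defines its conformal structure. For a Euclidean index $j$, we saw that the conjugates of $W$ in $W_j$ are real. So $V_j$ corresponds to one real place in case (II), and to two real places in case (III). The corresponding summands are irreducible and non-isomorphic under $\mf h'$. They are therefore orthogonal, and on each of them $f$ is proportional to the Euclidean structure.

Let $E\subset\mathcal O_F^\times$ be the group of units whose absolute value is constant on the places of each $V_j$. Then $\Lambda\subset E\cdot\SO(f,\mathcal O_F)$. The latter group is discrete and virtually contained in $M$, so $\Lambda$ has finite index in it.

In case (II), $E=\mathcal O_F^\times$. In case (III), each $V_j$ corresponds to two embeddings of $F$. Let $F_0$ be the field generated by the squares of the elements of $E$. The two embeddings attached to $V_0$ agree on $F_0$. Embeddings attached to different $V_j$ do not, since $\Lambda$ is cocompact in $M$. Hence $[F:F_0]=2$, and the $r+1$ pairs of embeddings are the fibres of the restriction to $F_0$. Each pair is stable under complex conjugation, so $F_0$ is totally real of degree $r+1$. Moreover $E^2\subset\mathcal O_{F_0}^\times\subset E$. In both cases, $\Lambda$ is thus commensurable with the group $\Lambda_0$ of Example~\ref{TypeII} or Example~\ref{TypeIII}.

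Finally, choose $\gamma\in\Gamma$ whose linear part is a scalar $u\in E\setminus\{1\}$. After conjugating by a translation, we may assume that $\gamma$ is linear. If $x\mapsto\lambda x+t$ belongs to $\Gamma$, its commutator with $\gamma$ is the translation by $(u-1)t$. So $\Gamma$ lies in $(u-1)^{-1}V_\Z\rtimes\Lambda$, with finite index.
\end{proof}

\subsection{Bieberbach rigidity and its failure}
The flag manifold $G_i/Q_i$ is the quadric of isotropic lines. For $\mf{so}(n+2,\C)$ it is simply connected. For $\mf{so}(a,b)$ it is $(S^{a-1}\times S^{b-1})/\pm1$, whose fundamental group is infinite if and only if $a=2$ or $b=2$. Among the $q$-admissible algebras, this happens exactly for $\mf{so}(2,1)=\mf{sl}(2,\R)$ when $q\le2$, and for $\mf{so}(2,q)$ when $q\ge3$.

\begin{proof}[Proof of Corollary~\ref{Positive}]
In case (1), Theorem~\ref{Classification} gives $Q_\Gamma=G$, and Theorem~\ref{Hull}(2) applies.

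In case (2), let $H\subset G$ be closed, amenable and transitive on $N$. It has finite covolume in $Q(H)$, so $Q(H)$ is amenable, and is therefore a minimal parabolic subgroup. Every parabolic subgroup contains a conjugate of $Q(H)$, so it is transitive on $N$. Theorem~\ref{Hull}(2) applies again. For a symmetric space, such a group $H$ comes from the Iwasawa decomposition. In non-positive curvature there is a transitive solvable group of isometries \cite{Wolf}.

For the last assertion, $G/Q_\Gamma$ is a product of quadrics, and its fundamental group is finite if $\mf g$ has none of the excluded ideals. Since $G$ is connected, $\pi_0(Q_\Gamma)$ is a quotient of this group. We conclude by Theorem~\ref{Hull}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Negative}]
Let $\mf g_1$ be the Lie algebra of $N$ and let $B$ be its Killing form. Choose a $B$-orthogonal basis $(e_k)$ with $B(e_k,e_k)=\epsilon_k=\pm1$. Endow $N$ with the left-invariant metric for which this basis is orthogonal and $|e_k|^2=k$. A derivation of $\mf g_1$ which is skew-symmetric for this metric is also skew-symmetric for $B$. It thus commutes with the matrix $\mathrm{diag}(k\epsilon_k)$, whose eigenvalues are distinct. It is then diagonal and skew-symmetric, hence zero.

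By a theorem of Gordon \cite{Gor}, if a connected Lie group is the product of a connected semisimple subgroup without compact factors and a compact subgroup, then the semisimple subgroup is normal. So the left translations form a normal subgroup of $G=\Isom(N)^0$, and the stabilizer $K$ of the identity acts on $N$ by isometric automorphisms. By the previous paragraph, $K$ is finite. Hence $G=N$ and $K=\{1\}$.

Let $\Gamma_1\subset\Sim(\R^q)\times G_1$ be the group \eqref{Gamma} for $r=1$, and let $\Gamma$ be its preimage in $\Sim(\R^q)\times N$. Since $\Gamma_1$ acts freely, properly and cocompactly on $\R^q\times G_1$, so does $\Gamma$ on $\R^q\times N$, and the quotient is a GIB manifold. If $Q$ is the preimage of $Q_1$ in $N$, then $\Gamma\subset L_Q$, so $Q_\Gamma=Q$. The trivial group $K$ is not transitive on $G/Q$, so (B) fails by Theorem~\ref{Hull}(2).

Finally, $G$ is simply connected, so $\pi_0(Q)\simeq\pi_1(G_1/Q_1)$. This group is infinite for $\mf{sl}(2,\R)$ and $\mf{so}(2,q)$, and Theorem~\ref{Hull}(1) gives the last assertion.
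\end{proof}

For $q=2$ and $\mf g_1=\mf{sl}(2,\R)$, the group $\Gamma_1$ defines an Inoue--Bombieri surface of type $S^0$, and $\Gamma$ is its product with the centre of $\widetilde{\SL}(2,\R)$. The conjecture therefore already fails for the product of an Inoue--Bombieri surface with a circle.

\end{document}
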